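\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A proof of Nov\'{a}k's conjecture and of its generalization to cyclic Steiner 2-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Nov\'{a}k from 1974 asserts that the block orbits of a cyclic Steiner triple system of order $v\equiv 1\pmod 6$ have pairwise disjoint representatives. It was known for $v\leq 61$, for prime $v$ and for sufficiently large $v$. We prove it for all $v$. More generally, we prove the same conclusion for every cyclic $(v,k,1)$-design with $k\geq 3$, with or without a short orbit, as conjectured by Feng, Horsley and Wang. For cyclic $(v,k,\lambda)$-designs with $\lambda\leq k-2$, we replace the known asymptotic results by an explicit bound on $v$, which is polynomial in $k$ for fixed $\lambda$. For $\lambda=k-1$ we show that the conclusion fails for infinitely many $v$. This settles the last case of a second conjecture of Feng, Horsley and Wang.
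\end{abstract}

\section{Introduction}

A \emph{$(v,k,\lambda)$-design} consists of $v$ \emph{points} and a multiset of $k$-sets of points, its \emph{blocks}, such that any two points lie together in exactly $\lambda$ blocks. When $k=3$ and $\lambda=1$ it is a \emph{Steiner triple system}, or STS$(v)$. A design is \emph{cyclic} if its points can be identified with $\Z_v$ in such a way that translations preserve the multiset of blocks. The blocks then fall into orbits under translation; as in \cite{FHW}, a repeated orbit is counted with its multiplicity. Orbits of size $v$ are \emph{full}, and the others are \emph{short}. We say that a cyclic design \emph{has disjoint base blocks} if there is a family of pairwise disjoint blocks with one member from each orbit.

A family of $k$-subsets of $\Z_v$ is a \emph{$(v,k,\lambda)$-cyclic difference family}, or $(v,k,\lambda)$-CDF, if each nonzero element arises exactly $\lambda$ times as a difference of two elements in the same member. The translates of its members form a cyclic design, which the family is said to \emph{generate}. A $(v,k,\lambda)$-CDF with pairwise disjoint members is called a $(v,k,\lambda)$-DDF. The following conjecture dates from 1974.

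\begin{Conjecture}[Nov\'{a}k \cite{Novak}]\label{conj:novak}
If $v\equiv 1\pmod 6$, then every cyclic STS$(v)$ has disjoint base blocks.
\end{Conjecture}

It has been verified for $v\leq 61$ (see \cite[Theorem 22.3]{CR}), and Dinitz and Rodney \cite{DR} constructed one system with disjoint base blocks for each $v\equiv1\pmod 6$. Feng, Horsley and Wang \cite{FHW} deduced from a theorem of Karasev and Petrov \cite{KP} that cyclic $(v,k,1)$-designs have disjoint base blocks when $v$ is prime. They proposed two extensions of Conjecture~\ref{conj:novak}.

\begin{Conjecture}[{\cite[Conjecture 2]{FHW}}]\label{conj:steiner}
Every cyclic $(v,k,1)$-design has disjoint base blocks.
\end{Conjecture}

\begin{Conjecture}[{\cite[Conjecture 3]{FHW}}]\label{conj:index}
If $1\leq\lambda\leq k-1$ and $v$ is sufficiently large in terms of $k$ and $\lambda$, then every cyclic $(v,k,\lambda)$-design has disjoint base blocks.
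\end{Conjecture}

The main theorem of \cite{FHW} establishes Conjecture~\ref{conj:index} for $k\geq 2\lambda+1$. Ming, Feng and Zhang \cite[Theorem 1.7]{MFZ} extended this to $k\geq\lambda+2$, using a hypergraph matching theorem of Delcourt and Postle \cite{DP}. Neither paper gives an explicit bound on $v$. Thus Conjectures~\ref{conj:novak} and \ref{conj:steiner} were left open for composite $v$ below an unspecified threshold depending on $k$, and Conjecture~\ref{conj:index} was left open for $\lambda=k-1$.

Our main result removes the threshold when $\lambda=1$.

\begin{Theorem}\label{thm:main}
For every $k\geq 3$ and every $v$, each cyclic $(v,k,1)$-design has disjoint base blocks. In particular, Conjecture~\ref{conj:novak} is true.
\end{Theorem}

The proof is elementary and involves no computer search. The hypothesis $k\geq3$ is necessary, as we shall see in Section~\ref{sec:tight}. Zhang, Feng and Wang \cite{ZFW} proved that a cyclic $(v,4,1)$-design exists exactly when $v\equiv1,4\pmod{12}$ and $v\notin\{16,25,28\}$, so we obtain the following.

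\begin{Corollary}
For $k\geq3$, a $(v,k,1)$-DDF exists if and only if a $(v,k,1)$-CDF exists. In particular, a $(v,4,1)$-DDF exists if and only if $v\equiv1\pmod{12}$ and $v\neq25$.
\end{Corollary}

For $\lambda\geq2$ some condition on $v$ is needed, because of multiples of cyclic projective planes \cite[Section 4]{FHW}. Our second result gives an explicit one. It contains both of the asymptotic theorems above. Logarithms are natural.

\begin{Theorem}\label{thm:explicit}
Let $1\leq\lambda\leq k-2$ and $\delta=\bigl(1-\frac{\lambda}{k-1}\bigr)^k$. If $v\geq k$ and
\[\frac{v}{\log v}\geq 2\cdot10^5\,k^9\delta^{-4},\]
then every cyclic $(v,k,\lambda)$-design has disjoint base blocks.
\end{Theorem}

When $k\geq2\lambda+1$ we have $\delta\geq 2^{-2\lambda-1}$, because $1-x\geq4^{-x}$ for $0\leq x\leq\frac12$. So for fixed $\lambda$ the block size may grow as a power of $v$. Our last result shows that the range of $\lambda$ in Theorem~\ref{thm:explicit} cannot be enlarged.

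\begin{Theorem}\label{thm:tight}
For each $k\geq2$ there are infinitely many $v$ for which some cyclic $(v,k,k-1)$-design does not have disjoint base blocks. If $k-1\geq 2$ is a prime power, then these designs can be taken to have no short orbits.
\end{Theorem}

Hence Conjecture~\ref{conj:index} holds for a pair $(k,\lambda)$ if and only if $\lambda\leq k-2$.

\section{Preliminaries}

We write $[m]=\{1,\ldots,m\}$, and say that a set \emph{avoids} another if they are disjoint. A family $B_1,\ldots,B_m$ of $k$-subsets of a finite abelian group is a \emph{difference packing} if the $mk(k-1)$ differences $x-y$, with $x$ and $y$ distinct elements of the same $B_i$, are all different. The base blocks of the full orbits of a cyclic $(v,k,1)$-design form a difference packing. The following description of the remaining orbits is standard.

\begin{Lemma}\label{lem:structure}
Consider a cyclic $(v,k,1)$-design with $m$ full orbits. Either there is no short orbit and $v=k(k-1)m+1$, or the only short orbit consists of the cosets of the subgroup $H$ of order $k$ and $v=k(k-1)m+k$.
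\end{Lemma}

\begin{proof}
Suppose that $B+g=B$ for a block $B$ and some $g\neq0$. For $x,y\in B$, both $B$ and $B+x-y$ contain $x$ and $x+g$, so they are equal. Thus $B$ is a coset of its stabilizer, which must be $H$. The values of $v$ follow by counting the pairs that contain a given point.
\end{proof}

The next two results are needed only for Theorem~\ref{thm:explicit}.

\begin{Lemma}[{\cite[Lemma 3]{FHW}}]\label{lem:few}
A cyclic $(v,k,\lambda)$-design with $k\geq2$ has at most $2\lambda\sqrt k$ short orbits and at most $\frac{\lambda(v-1)}{k(k-1)}$ full orbits.
\end{Lemma}

\begin{Lemma}[Azuma's inequality; see \cite{AS}]\label{lem:azuma}
If $\xi_1,\ldots,\xi_n$ are martingale differences with $|\xi_l|\leq c$ for all $l$, then $\Pr(|\xi_1+\cdots+\xi_n|>a)\leq2\exp(-a^2/(2nc^2))$ for every $a>0$.
\end{Lemma}

\section{Proof of Theorem \ref{thm:main}}

Throughout this section $k\geq3$, and $B_1,\ldots,B_m$ is a difference packing of $k$-sets in an abelian group $G$ of order $v$. Let $\Delta_i$ be the set of nonzero differences of $B_i$, and call the translates of $B_i$ the \emph{$i$-blocks}. For each $i$ there are $v$ distinct $i$-blocks, and each point lies in $k$ of them. Two points lie in at most one of the $mv$ blocks, and they lie in an $i$-block exactly when their difference is in $\Delta_i$. Likewise, for $x\neq x'$, the blocks $B_i+x$ and $B_i+x'$ meet exactly when $x-x'\in\Delta_i$.

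For $i\neq j$, an \emph{$(s,t)$-crossing for $(i,j)$} consists of $s$ distinct $i$-blocks and $t$ distinct $j$-blocks such that each of these $i$-blocks meets each of these $j$-blocks. We allow $s$ or $t$ to be zero. If $\{B_i+x:x\in X\}$ and $\{B_j+y:y\in Y\}$ form an $(s,t)$-crossing, then
\[\{B_i-y:y\in Y\}\quad\text{and}\quad\{B_j-x:x\in X\}\]
form a $(t,s)$-crossing, as one sees by translating each pair of blocks by $-x-y$. We call it the \emph{dual} crossing.

Given $Z\subseteq G$ and $I\subseteq[m]$, a \emph{$Z$-selection for $I$} is a family of pairwise disjoint blocks avoiding $Z$ that consists of one $i$-block for each $i\in I$. In the application, $Z$ will be empty or a block of the short orbit.

The plan is as follows. Take a minimal set $I$ with no selection, and a selection for $I\setminus\{i\}$. Every $i$-block is obstructed, and counting shows that many $i$-blocks are obstructed by just one selected block. Counts of this kind, and the cross-intersecting families they produce, are familiar in the study of rainbow matchings (see, for example, \cite{BFKY}). In Lemma~\ref{lem:average} we sum over all $i$ and all selections at once. This reduces the problem to bounding the harmonic mean of $s$ and $t$ in an $(s,t)$-crossing. Lemma~\ref{lem:harmonic} gives a bound that suffices for $k\geq4$, Lemmas~\ref{lem:local}--\ref{lem:weights} sharpen it for $k=3$, and Lemma~\ref{lem:short} deals with the short orbit.

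\begin{Lemma}\label{lem:average}
Let $c_{ij}$, for distinct $i,j\in[m]$, be real numbers such that every $(s,t)$-crossing for $(i,j)$ satisfies
\begin{equation}\label{eq:weights}
2st\leq c_{ij}t+c_{ji}s.
\end{equation}
Let $Z\subseteq G$, and let $I\subseteq[m]$ be minimal subject to having no $Z$-selection. Then there are $i\in I$ and a $Z$-selection $\cP$ for $I\setminus\{i\}$ such that at most $\sum_{j\in I\setminus\{i\}}c_{ij}$ of the $i$-blocks avoid $Z$ and meet exactly one member of $\cP$.
\end{Lemma}

\begin{proof}
Let $\Omega$ be the set of pairs $(i,\cP)$ in which $i\in I$ and $\cP$ is a $Z$-selection for $I\setminus\{i\}$. Since $I$ is nonempty and minimal, $\Omega$ is nonempty. For $(i,\cP)\in\Omega$ and $j\in I\setminus\{i\}$, let $u(i,\cP,j)$ count the $i$-blocks that avoid $Z$, meet the $j$-block of $\cP$, and meet no other member of $\cP$. It is enough to show that
\begin{equation}\label{eq:sum}
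\sum_{(i,\cP)\in\Omega}\ \sum_{j\in I\setminus\{i\}}\bigl(u(i,\cP,j)-c_{ij}\bigr)\leq0.
\end{equation}

Group the terms according to the unordered pair $\{i,j\}$ and the $Z$-selection $\cQ$ for $I\setminus\{i,j\}$ that is contained in $\cP$. Fix $\{i,j\}$ and $\cQ$, and suppose that exactly $s$ of the $i$-blocks and $t$ of the $j$-blocks avoid $Z$ and all members of $\cQ$. These blocks form an $(s,t)$-crossing, since $I$ has no $Z$-selection. There are $t$ ways to extend $\cQ$ by a $j$-block, and each gives a term $s-c_{ij}$. There are $s$ ways to extend $\cQ$ by an $i$-block, and each gives a term $t-c_{ji}$. The group therefore has sum $2st-c_{ij}t-c_{ji}s\leq0$, and \eqref{eq:sum} follows.
\end{proof}

\begin{Lemma}\label{lem:harmonic}
Every $(s,t)$-crossing satisfies $2st\leq(2k-1)(s+t)$.
\end{Lemma}

\begin{proof}
Let the crossing consist of $\{B_i+x:x\in X\}$ and $\{B_j+y:y\in Y\}$. We may assume that $s,t\geq1$. For $S\subseteq G$ and $l\in\{i,j\}$, let $e_l(S)$ be the number of ordered pairs of elements of $S$ with difference in $\Delta_l$. Suppose that the point $p$ lies in $a_p$ of the $i$-blocks and $b_p$ of the $j$-blocks of the crossing. Then
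\[\sum_p a_pb_p=st,\qquad\sum_pa_p^2=ks+e_i(X),\qquad\sum_pb_p^2=kt+e_j(Y).\]
Expanding $\sum_p(a_p/s-b_p/t)^2\geq0$, and then doing the same for the dual crossing, gives
\[2\leq\frac{ks+e_i(X)}{s^2}+\frac{kt+e_j(Y)}{t^2},\qquad
2\leq\frac{ks+e_j(X)}{s^2}+\frac{kt+e_i(Y)}{t^2}.\]
As $\Delta_i$ and $\Delta_j$ are disjoint, $e_i(S)+e_j(S)\leq|S|^2-|S|$ for every $S$. Adding the two inequalities therefore yields $4\leq2+(2k-1)(1/s+1/t)$, as required.
\end{proof}

In the next three lemmas $k=3$. For a block $L=\{p,q,r\}$, put $\gamma(L,p)=2p-q-r$. For $i\neq j$, write $i\to j$ if an $i$-block $L$ has at least two points $p$ with $\gamma(L,p)\in\Delta_j$. This does not depend on the choice of $L$, since $\gamma$ is invariant under translation. Because $L$ has three points and the sets $\Delta_j$ are pairwise disjoint,
\begin{equation}\label{eq:unique}
\text{for each $i$ there is at most one $j$ with $i\to j$.}
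\end{equation}

\begin{Lemma}\label{lem:local}
Let $k=3$, let $i\neq j$, and let $L$ and $L'$ be distinct $i$-blocks through a point $p$. Let $\mathcal N$ be the set of $j$-blocks that meet both $L$ and $L'$ and do not contain $p$.
\begin{itemize}
\item[\textup{(a)}] We have $|\mathcal N|\leq3$. If $|\mathcal N|=3$, or if two members of $\mathcal N$ have no common point in $L\cup L'$, then $i\to j$.
\item[\textup{(b)}] If two members of $\mathcal N$ share a point $q\in L$, then $\gamma(L,q)\in\Delta_j$.
\item[\textup{(c)}] At most one $j$-block not containing $p$ meets all three $i$-blocks through $p$. If there is one, then $i\to j$.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that $p=0$, $L=\{0,x,y\}$ and $L'=L-x=\{0,-x,y-x\}$. Each member of $\mathcal N$ contains a pair made up of a nonzero point of $L$ and a nonzero point of $L'$, and different members contain different pairs. The pair $\{y,y-x\}$ cannot occur, because $x\in\Delta_i$. This leaves
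\[\{x,-x\},\qquad\{x,y-x\},\qquad\{y,-x\}.\]
The second pair has difference $2x-y=\gamma(L,x)$, and the third has difference $-x-y=\gamma(L,0)$. The only two of these pairs that are disjoint are the second and third, which gives (a). The only two that share a point of $L$ are the first and second, which gives (b).

The nonzero points on the three $i$-blocks through $0$ are
\[x,\quad y,\quad y-x,\quad -x,\quad -y,\quad x-y,\]
and cyclically consecutive points in this list have difference in $\Delta_i$. A $j$-block as in (c) consists of three of these points, no two of them consecutive. So it is $M=\{x,y-x,-y\}$ or $-M$. In either case $2x-y$ and $-x-y$ lie in $\Delta_j$, so $i\to j$. If both $M$ and $-M$ were $j$-blocks, then $-M=M+g$ for some $g$. Comparing the unique ordered pairs with difference $2x-y$ in these two blocks gives $g=-y$, and comparing those with difference $x+y$ gives $g=y-x$. Then $x-y=y-0$ is a repeated difference in $L$, which is impossible.
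\end{proof}

\begin{Lemma}\label{lem:triples}
Let $k=3$ and let $v$ be odd. Suppose that there is an $(s,t)$-crossing for $(i,j)$.
\begin{itemize}
\item[\textup{(i)}] If $s\geq2$, then $t\leq6$.
\item[\textup{(ii)}] If $s\geq3$, then $t\leq5$.
\item[\textup{(iii)}] If $s\geq3$ and $t\geq4$, then $i\to j$ or $j\to i$.
\item[\textup{(iv)}] If $s\geq4$ and $t\geq5$, then $i\to j$ and $j\to i$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\cL=\{B_i+x:x\in X\}$ and $\cM$ be the sets of $i$-blocks and $j$-blocks in the crossing. Note that deleting blocks from a crossing leaves a crossing, and that Lemma~\ref{lem:local} also applies with $i$ and $j$ interchanged.

(i) Let $L$ and $L+d$ be distinct members of $\cL$. If $d\in\Delta_i$, then they meet. At most three members of $\cM$ contain their common point and, by Lemma~\ref{lem:local}(a), at most three do not. So $t\leq6$. If $d\in\Delta_j$, the same argument applies to the dual crossing.

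Suppose that $d\notin\Delta_i\cup\Delta_j$, so that $L$ and $L+d$ are disjoint. Each member of $\cM$ is determined by its points $p\in L$ and $p'+d\in L+d$. These satisfy $d+p'-p\in\Delta_j$, so $p\neq p'$. Hence $t\leq6$, with equality only if $\Delta_i+d=\Delta_j$. In that case, negating gives $\Delta_i-d=\Delta_j$, and so $\Delta_i+2d=\Delta_i$. Since $v$ is odd, $d$ is a multiple of $2d$, and we reach the contradiction $\Delta_i=\Delta_i+d=\Delta_j$. This proves (i), and shows moreover that $t=6$ forces $d\in\Delta_i\cup\Delta_j$.

(ii) Suppose that $(s,t)=(3,6)$. Each of the three pairs in $X$ has its difference in $\Delta_i$ or in $\Delta_j$. After passing to the dual and interchanging $i$ and $j$ if necessary, we may assume that two of these differences are in $\Delta_i$. Then $\cL=\{L,L',L''\}$, where $L$ meets both $L'$ and $L''$. Let $p$ be the common point of $L$ and $L'$. By Lemma~\ref{lem:local}(a), three members of $\cM$ contain $p$. Any other point of $L$ lies in at most two members of $\cM$, since these meet $L'\setminus\{p\}$ in different points. So $p$ is the only point of $L$ that lies in three members of $\cM$. The same holds for the common point of $L$ and $L''$, and hence $p\in L''$. Now Lemma~\ref{lem:local}(c) gives $t\leq4$, a contradiction.

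(iii) Suppose that $(s,t)=(3,4)$ and that neither $i\to j$ nor $j\to i$. No point lies in all three members of $\cL$, for some member of $\cM$ would miss it and Lemma~\ref{lem:local}(c) would give $i\to j$. Consequently no point lies in three members of $\cM$, for some member of $\cL$ would miss it and we would have $j\to i$. Together with Lemma~\ref{lem:local}(a), this gives the following.
\begin{itemize}
\item[$(*)$] If two members $L,L'$ of $\cL$ meet at $p$, then exactly two members of $\cM$ contain $p$, and the other two have a common point in $L\cup L'$.
\end{itemize}

Two members of $\cM$ share a point, since all four meet a given triple. Either two members of $\cL$ contain this point, or two do not, and in the latter case those two meet by Lemma~\ref{lem:local}(a). So we can write $\cL=\{L,L',L''\}$, where $L$ and $L'$ meet at a point $p$. By $(*)$ and the symmetry between $L$ and $L'$, we may assume that $\cM=\{M_1,M_2,M_3,M_4\}$, where $M_1,M_2$ contain $p$ and $M_3,M_4$ contain a point $q\in L\setminus\{p\}$. Lemma~\ref{lem:local}(b) gives $\gamma(L,q)\in\Delta_j$.

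The blocks $M_3$ and $M_4$ meet $L'\setminus\{p\}$ in different points, so each point of $L'\setminus\{p\}$ lies in exactly one member of $\cM$. If $q\notin L''$, then Lemma~\ref{lem:local}(a), applied to the blocks $M_3,M_4$ through $q$, shows that $L'$ and $L''$ have a common point in $M_3\cup M_4$. That point is in $L'\setminus\{p\}$, contrary to $(*)$. Hence $L$ and $L''$ meet at $q$. The blocks $M_1$ and $M_2$ miss $q$ and share the point $p\in L$, so Lemma~\ref{lem:local}(b) gives $\gamma(L,p)\in\Delta_j$. Thus $i\to j$, a contradiction.

(iv) Suppose that $(s,t)=(4,5)$ and that $i\to j$ fails. Two of the four members of $\cL$ share a point $p$. By Lemma~\ref{lem:local}(a), at most two members of $\cM$ miss $p$, so three contain it. By Lemma~\ref{lem:local}(c), at most one member of $\cL$ misses $p$, so three contain it. By Lemma~\ref{lem:local}(c) again, at most one member of $\cM$ misses $p$. This gives $t\leq4$, a contradiction. So $i\to j$, and the same argument for the dual crossing gives $j\to i$.
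\end{proof}

\begin{Lemma}\label{lem:weights}
Let $k=3$ and let $v$ be odd. Put $c_{ij}=5$ if $i\to j$, and $c_{ij}=3$ otherwise. Then every $(s,t)$-crossing for $(i,j)$ satisfies \eqref{eq:weights}.
\end{Lemma}

\begin{proof}
By symmetry we may assume that $s\leq t$. Let $E=2st-3(s+t)$. Then $E\leq0$ if $s\leq1$, if $s=2$ and $t\leq6$, or if $s=t=3$. By Lemma~\ref{lem:triples}(i) and (ii), five cases remain. For $(s,t)=(3,4),(3,5),(4,4)$ we have $E=3,6,8$ respectively, so $E\leq2s\leq 2t$ and Lemma~\ref{lem:triples}(iii) gives \eqref{eq:weights}. For $(s,t)=(4,5),(5,5)$ we have $E=13,20$ respectively, so $E\leq2(s+t)$ and Lemma~\ref{lem:triples}(iv) gives \eqref{eq:weights}.
\end{proof}

We now return to arbitrary $k\geq3$.

\begin{Lemma}\label{lem:short}
Suppose that $G=\Z_v$ has a subgroup $H$ of order $k$ that avoids $\Delta_i$, and let $U\subseteq G$. If more than $k(k-1)$ of the $i$-blocks meet $H$ and avoid $U$, then $G\setminus U$ contains an $i$-block and a coset of $H$ that are disjoint.
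\end{Lemma}

\begin{proof}
Translation by $H$ splits the $i$-blocks into classes of size $k$. Since $H$ avoids $\Delta_i$, the blocks in the class of $C$ partition $C+H$, which is a union of $k$ cosets of $H$. The $i$-blocks that meet $H$ make up exactly $k$ classes, one for each $i$-block through $0$. By hypothesis, these classes have representatives $C_1,\ldots,C_k$ that avoid $U$, and in one class, say that of $C_1$, every block avoids $U$. So $W=C_1+H$ avoids $U$.

Suppose that the conclusion fails. Then each $C_r$ meets all $k$ cosets in $W$, and so $C_r+H=W$. Write $C_r=C_1+g_r$. The elements $g_1,\ldots,g_k$ lie in distinct cosets of $H$ and stabilize $W$, so the stabilizer of $W$ has order at least $k^2=|W|$. As $0\in W$, it follows that $W$ is a subgroup.

Identify $W$ with $\Z_{k^2}$, so that $H$ consists of the multiples of $k$. Then $C_1=\{b_r:r\in\Z_k\}$ with $b_r\equiv r\pmod k$. The $k$ differences $b_{r+1}-b_r$ are distinct and congruent to $1$ modulo $k$, so they are $1,1+k,\ldots,1+(k-1)k$ in some order. They sum to zero, and hence $k+k^2(k-1)/2\equiv0\pmod{k^2}$. Doubling gives $k^2\mid2k$, contrary to $k\geq3$.
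\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B_1,\ldots,B_m$ be base blocks of the full orbits. Put $Z=\emptyset$ if there is no short orbit. Otherwise put $Z=H$, as in Lemma~\ref{lem:structure}; then $H$ is a block, so it avoids each $\Delta_i$. It suffices to find a $Z$-selection for $[m]$. Suppose that there is none, let $I\subseteq[m]$ be a minimal set with no $Z$-selection, and let $n=|I|$.

If $k\geq4$, take $c_{ij}=2k-1$ for all $i\neq j$. These numbers satisfy \eqref{eq:weights} by Lemma~\ref{lem:harmonic}, and $2k-1\leq k^2-2k$. If $k=3$, then $v$ is odd by Lemma~\ref{lem:structure}, and we take the numbers $c_{ij}$ from Lemma~\ref{lem:weights}. By \eqref{eq:unique}, they satisfy $\sum_{j\in I\setminus\{i\}}c_{ij}\leq3(n-1)+2$. In both cases, Lemma~\ref{lem:average} provides $i\in I$ and a $Z$-selection $\cP$ for $I\setminus\{i\}$ such that the number $u$ of $i$-blocks that avoid $Z$ and meet exactly one member of $\cP$ satisfies
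\begin{equation}\label{eq:upper}
u\leq(k^2-2k)(n-1)+2.
\end{equation}

Suppose first that $Z=\emptyset$. Every $i$-block meets a member of $\cP$, and each member of $\cP$ meets at most $k^2$ of the $i$-blocks. So $u+2(v-u)\leq k^2(n-1)$. Since $v\geq k(k-1)n+1$, we get
\[u\geq2v-k^2(n-1)\geq(k^2-2k)(n-1)+2k(k-1)+2,\]
which contradicts \eqref{eq:upper}.

Now suppose that $Z=H$. Let $z$ be the number of $i$-blocks that meet $H$ and no member of $\cP$. If $z>k(k-1)$, then Lemma~\ref{lem:short} gives an $i$-block $C$ and a coset $H+g$ that avoid each other and all members of $\cP$. Translating $\cP\cup\{C\}$ by $-g$ then gives a $Z$-selection for $I$. Hence $z\leq k(k-1)$. Every $i$-block meets at least one of the $n$ sets in $\cP\cup\{H\}$, and exactly $u+z$ of the $i$-blocks meet only one. As before, $u+z\geq2v-k^2n$. Since $v\geq k(k-1)n+k$, we get
\[u\geq2k(k-1)n+2k-k^2n-k(k-1)=(k^2-2k)(n-1)+k.\]
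As $k\geq3$, this also contradicts \eqref{eq:upper}.
\end{proof}

\section{Proof of Theorem \ref{thm:explicit}}

We choose most of the blocks by a random greedy process (compare \cite{BB}), and the last few greedily. We also use the known device of discarding a few points in order to equalize probabilities (see \cite{MR}), which prevents errors from compounding.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $\B_1,\ldots,\B_m$ be the full orbits. By Lemma~\ref{lem:few}, $km\leq\lambda v/(k-1)\leq v$ and there are at most $k^2$ short orbits. For any block $B$, a given $k$-set meets $B+g$ for at most $k^2$ values of $g$. As $v>k^4$, we can greedily choose disjoint blocks from the short orbits. They cover at most $k^3$ points. Let $Y_0$ be the set of uncovered points and let $R_0=[m]$. Put
\[\epsilon=\frac1{6k^2},\qquad w=\frac{3k^2}{\delta v},\qquad\tau=\frac{\delta^2v}{36k^3},\]
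and let $J$ be the least nonnegative integer with $m-J\leq1/w$. For $0\leq j\leq J$, put
\[q_j=1-\frac{(1+3\epsilon)kj}{v},\qquad\pi_j=\frac{(1+3\epsilon)k}{vq_j},\qquad F_j=vq_j^k,\qquad D_j=k(m-j)q_j^{k-1}.\]
Thus $q_{j+1}=(1-\pi_j)q_j$. With $q=1-\frac{\lambda}{k-1}\geq\frac1{k-1}$, we have $q_j\geq q-3\epsilon\geq(1-\frac1{2k})q$. It follows that
\begin{equation}\label{eq:parameters}
q_j\geq1/k,\qquad q_j^k\geq\delta/2,\qquad k\pi_j\leq w,\qquad\tau\leq\epsilon F_j,\qquad\tau\leq\epsilon D_j\ \text{ if $j<J$}.
\end{equation}

\emph{The process.} At time $j$ we have a set $Y_j$ of available points and a set $R_j$ of $m-j$ indices of unrepresented orbits. For $i\in[m]$, let $f_i(j)$ count the blocks of $\B_i$ contained in $Y_j$. For $x\in\Z_v$, let $d_x(j)$ count the blocks $B$ in the orbits indexed by $R_j$ with $x\in B$ and $B\setminus\{x\}\subseteq Y_j$. Call time $j$ \emph{good} if $|f_i(j)-F_j|\leq\tau$ and $|d_x(j)-D_j|\leq\tau$ for all $i$ and $x$. At a good time,
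\begin{equation}\label{eq:many}
f_i(j)\geq(1-\epsilon)\delta v/2\geq\delta v/3=k^2/w\qquad\text{for all $i\in[m]$}.
\end{equation}

The process stops at time $J$ or at the first time that is not good. At a good time $j<J$, choose an index in $R_j$ uniformly at random, and then choose a block $C\subseteq Y_j$ uniformly from that orbit. Each block is chosen with probability at most $w^2/k^2$. For $x\in Y_j$, let $p_x=\Pr(x\in C)$. By \eqref{eq:parameters},
\[\frac{1-\epsilon}{1+\epsilon}\cdot\frac{k}{vq_j}\leq p_x\leq\frac{1+\epsilon}{1-\epsilon}\cdot\frac{k}{vq_j},
\qquad\text{so}\qquad0\leq\pi_j-p_x\leq\frac{6\epsilon k}{vq_j}\leq\frac1v.\]
We can therefore discard at most one point of $Y_j$, independently of the choices just made, in such a way that $x$ is discarded with probability $\pi_j-p_x$. Form $Y_{j+1}$ by deleting the points of $C$ and any discarded point, and form $R_{j+1}$ by deleting the chosen index.

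\emph{One step.} Let $(X_j,T_j)$ denote either $(f_i(j),F_j)$ for a fixed $i$, or $(d_x(j),D_j)$ for a fixed $x$. In both cases $X_j\leq v$ and $|X_0-T_0|\leq k^4$. In one step $f_i$ falls by at most $k(k+1)$ and $d_x$ falls by at most $k+\lambda(k+1)$, so $0\leq X_j-X_{j+1}\leq2k^2$.

Condition on the history up to a good time $j<J$, and let $B$ be a block counted by $X_j$. Put $S=B$ in the first case and $S=B\setminus\{x\}$ in the second. Then $B$ ceases to be counted exactly when one of the following events occurs:
\begin{itemize}
\item[(A)] $y\in C$ (one event for each $y\in S$);
\item[(B)] a point of $S$ is discarded;
\item[(C)] in the second case only, the orbit of $B$ is chosen.
\end{itemize}
The sum $\sigma$ of their probabilities is $k\pi_j$ in the first case and $(k-1)\pi_j+1/(m-j)$ in the second, so $\sigma\leq2w$. Consider the intersections of two of these events. Those of two events of type (A) have total probability at most $\binom k2\lambda w^2/k^2$. Those of (C) with an event of type (A) have total probability at most $k^2\cdot w^2/k^2$. By independence, those involving (B) have total probability at most $w\sigma$. These bounds add up to at most $(\lambda/2+3)w^2\leq2kw^2$. By the Bonferroni inequalities, the probability that $B$ is still counted at time $j+1$ lies in $[1-\sigma,\,1-\sigma+2kw^2]$.

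The ratio $\rho_j=T_{j+1}/T_j$ equals $(1-\pi_j)^k$ in the first case and $(1-\frac1{m-j})(1-\pi_j)^{k-1}$ in the second. It lies between $1-\sigma$ and $1-\sigma+\sigma^2/2$, and hence in the same interval. Let $\xi_j$ be $X_{j+1}$ minus its conditional expectation. Then
\[X_{j+1}-T_{j+1}=\rho_j(X_j-T_j)+\xi_j+\eta_j,\qquad\text{where }|\xi_j|\leq2k^2\text{ and }|\eta_j|\leq2kw^2v.\]

\emph{Concentration.} Set $\xi_j=0$ once the process has stopped, and for $0\leq j\leq J$ let
\[M_j=\sum_{l<j}\rho_{l+1}\cdots\rho_{j-1}\,\xi_l.\]
The coefficients are deterministic and lie in $[0,1]$. Since $J\leq v/k$, at every time $j$ reached by the process we have
\begin{equation}\label{eq:error}
|X_j-T_j|\leq k^4+2w^2v^2+|M_j|\leq19k^4\delta^{-2}+|M_j|\leq\tau/2+|M_j|,
\end{equation}
where the last step uses $v\geq1368k^7\delta^{-4}$. By Lemma~\ref{lem:azuma} and the hypothesis on $v$,
\[\Pr(|M_j|>\tau/2)\leq2\exp\Bigl(-\frac{\tau^2}{32k^3v}\Bigr)=2\exp\Bigl(-\frac{\delta^4v}{41472k^9}\Bigr)\leq2v^{-4}.\]
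There are at most $2v$ variables and at most $v$ times. So with positive probability $|M_j|\leq\tau/2$ for all of them. In that event, \eqref{eq:error} shows that every time reached is good. Hence time $J$ is reached and is good.

By \eqref{eq:many}, each of the $m-J$ unrepresented orbits now has at least $k^2(m-J)$ blocks in $Y_J$. Each block we choose meets at most $k^2$ blocks of any orbit, so these orbits can be represented greedily.
\end{proof}

\section{Proof of Theorem \ref{thm:tight}}\label{sec:tight}

We use three obstructions. The first is the parity argument familiar from Skolem sequences \cite{Skolem}, the second is an excess of orbits, and the third is a well-known restriction on partial spreads (see \cite{Beu}).

\begin{proof}[Proof of Theorem \ref{thm:tight}]
First let $k=2$ and $v=2n$, where $n\equiv2,3\pmod4$. The pairs of $\Z_v$ form a cyclic $(v,2,1)$-design, with one orbit for each of the differences $1,\ldots,n$. Disjoint base blocks would partition $\Z_v$. Summing all the points modulo $2$ would then give $n(2n-1)\equiv n(n+1)/2\pmod2$, which is false.

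Next let $k\geq3$, and let $p$ be any of the infinitely many primes congruent to $1$ modulo $k$. Let $\omega\in\Z_p^*$ have order $k$, and let $S$ be a set of coset representatives of $\langle\omega\rangle$ in $\Z_p^*$. In the cyclic group $\Z_k\times\Z_p$, put
\[A_a=\{(r,a\omega^r):r\in\Z_k\},\qquad A'_a=\{(0,a\omega^r):r\in\Z_k\}\qquad(a\in S).\]
For each nonzero $d\in\Z_k$, the elements $a\omega^r(\omega^d-1)$ with $a\in S$ and $r\in\Z_k$ run once through $\Z_p^*$. So the differences of the sets $A_a$ cover once each element with both coordinates nonzero, and those of the sets $A'_a$ cover $k-1$ times each element $(0,y)$ with $y\neq0$. Take $k-1$ copies of the orbit of each $A_a$, one copy of the orbit of each $A'_a$, and $k-1$ copies of the short orbit of $\Z_k\times\{0\}$. The result is a cyclic $(kp,k,k-1)$-design with $p+k-2>p$ orbits, whereas at most $p$ blocks can be pairwise disjoint.

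Finally let $q=k-1\geq2$ be a prime power, let $d\geq3$ be odd, and let $v=(q^d-1)/(q-1)$. By Singer's theorem \cite{Singer}, the lines of the projective space $\mathrm{PG}(d-1,q)$ form a cyclic $(v,k,1)$-design. It has no short orbit, because $v\equiv1\pmod k$. So $q$ copies of it form a cyclic $(v,k,k-1)$-design with $(v-1)/k$ orbits, all full. Disjoint base blocks would cover all points but one, say $x$. A line meets a hyperplane in $1$ or $q+1$ points, so the number of covered points in every hyperplane would be congruent to $(v-1)/k$ modulo $q$. But this number is exactly one less for a hyperplane through $x$ than for a hyperplane missing $x$, a contradiction.
\end{proof}

\section{Concluding remarks}

The cyclic $(v,2,1)$-design has disjoint base blocks when $v$ is odd (take the pairs $\{x,-x\}$) and when $v\equiv0,2\pmod8$ (take a Skolem sequence of order $v/2$ \cite{Skolem}). So the only exceptions to Conjecture~\ref{conj:steiner} are the designs with $k=2$ and $v\equiv4,6\pmod8$.

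The proof of Theorem~\ref{thm:main} uses cyclicity only to handle the short orbit. A $(v,k,1)$-difference family in any abelian group is a difference packing with $v=k(k-1)m+1$ odd. So the case $Z=\emptyset$ of the proof shows that, for $k\geq3$, the members of any such family have pairwise disjoint translates.

We have not optimized the bound in Theorem~\ref{thm:explicit}, and it would be interesting to find the true threshold, even for $\lambda=2$. Nov\'{a}k \cite{Novak} also conjectured that the base blocks in Conjecture~\ref{conj:novak} can be chosen so that they and their negatives are all pairwise disjoint. They would then cover every nonzero point. The count behind Theorem~\ref{thm:main} needs about half of the points to remain uncovered, and it does not settle this stronger conjecture.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

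\bibitem{BB} P. Bennett and T. Bohman, A natural barrier in random greedy hypergraph matching, \emph{Combin. Probab. Comput.} 28 (2019), 816--825.

\bibitem{Beu} A. Beutelspacher, Partial spreads in finite projective spaces and partial designs, \emph{Math. Z.} 145 (1975), 211--229.

\bibitem{BFKY} C. Bowtell, A. Freschi, G. Kronenberg and J. Yan, A note on improved bounds for hypergraph rainbow matching problems, arXiv:2501.03216.

\bibitem{CR} C. J. Colbourn and A. Rosa, \emph{Triple Systems}, Oxford University Press, 1999.

\bibitem{DP} M. Delcourt and L. Postle, Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings, arXiv:2204.08981.

\bibitem{DR} J. H. Dinitz and P. Rodney, Disjoint difference families with block size 3, \emph{Util. Math.} 52 (1997), 153--160.

\bibitem{FHW} T. Feng, D. Horsley and X. Wang, Nov\'{a}k's conjecture on cyclic Steiner triple systems and its generalization, \emph{J. Combin. Theory Ser. A} 184 (2021), 105515; arXiv:2001.06995.

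\bibitem{KP} R. N. Karasev and F. V. Petrov, Partitions of nonzero elements of a finite field into pairs, \emph{Israel J. Math.} 192 (2012), 143--156.

\bibitem{MFZ} X. Ming, T. Feng and M. Zhang, The asymptotic existence of BIBDs having a nesting, arXiv:2405.13328.

\bibitem{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{Novak} J. Nov\'{a}k, A note on disjoint cyclic Steiner triple systems, in: \emph{Recent Advances in Graph Theory} (Prague, 1974), Academia, Prague, 1975, 439--440.

\bibitem{Singer} J. Singer, A theorem in finite projective geometry and some applications to number theory, \emph{Trans. Amer. Math. Soc.} 43 (1938), 377--385.

\bibitem{Skolem} Th. Skolem, On certain distributions of integers in pairs with given differences, \emph{Math. Scand.} 5 (1957), 57--68.

\bibitem{ZFW} M. Zhang, T. Feng and X. Wang, The existence of cyclic $(v,4,1)$-designs, \emph{Des. Codes Cryptogr.} 90 (2022), 1611--1628.

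\end{thebibliography}

\end{document}
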